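\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\newcommand{\Kb}{\overline{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Curves of prescribed period and index: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Period and index}

All curves in this paper are smooth, projective and geometrically integral. Let $C$ be a curve over a field $K$ of characteristic $0$. A divisor or divisor class on $C_{\Kb}$ is \emph{rational} if $\Gal(\Kb/K)$ fixes it. The degrees of the rational divisor classes form a subgroup of $\Z$, whose positive generator is the \emph{period} $P(C)$. The same definition with rational divisors gives the \emph{index} $I(C)$. Lichtenbaum showed that these invariants are constrained as follows.

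\begin{theorem}[Theorem 8, \cite{lic69}]\label{lichtenbaum}
  The genus $g$, period $P$ and index $I$ of a curve satisfy
  \begin{enumerate}[(i)]
    \item $P \mid I \mid 2P^2$ and $I \mid 2g-2$;
    \item $I \mid P^2$, unless $P$ and $(2g-2)/I$ are both odd.
  \end{enumerate}
\end{theorem}

In genus $0$ the period is always $1$, and conics over $\Q$ realize both possible indices, so we assume $g \geq 1$. A triple $(g,P,I)$ satisfying (i) and (ii) is called \emph{admissible}. Our purpose is to give a simpler proof of the following theorem of Sharif.

\begin{theorem}[Theorem 1.2, \cite{sha15}]\label{main}
  Every admissible triple $(g,P,I)$ with $4 \nmid I$ is the genus, period and index of some curve $Y$ over some number field $K$.
\end{theorem}

The proof in~\cite{sha15} relies on two substantial earlier results. The first is the genus~$1$ case, due to Clark and Sharif~\cite{CS10} and, in a stronger form, to Sharif~\cite{sha12}. It is proved there using O'Neil's obstruction map, theta groups, the Tate pairing and ray class fields. The second is the theorem of Poonen and Stoll~\cite{PS99} on the Cassels--Tate pairing of a Jacobian. To apply it, \cite{sha15} also uses the existence of primes in ray classes and the Weil bounds for singular curves.

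We use none of these. The genus $1$ case is proved here from the definitions, by reducing a divisor modulo one prime. The Poonen--Stoll theorem is replaced by an argument about a conic. The only global theorems we need are the following.
\begin{enumerate}[(A)]
  \item \emph{Weak Mordell--Weil theorem} \cite[\S VIII.1]{sil86}. If $E$ is an elliptic curve over a number field $K$ and $n \geq 1$, then the points $R$ with $nR \in E(K)$ generate a finite extension of $K$.
  \item In a finite extension of number fields, infinitely many primes split completely.
  \item \emph{Hilbert reciprocity} \cite[\S 71]{ome63}. A smooth conic over a number field fails to have a local point at an even number of places.
\end{enumerate}
The method also reaches some triples with $4 \mid I$; see Remark~\ref{beyond}.

\section{Outline of proof}

We keep the geometric framework of~\cite{sha07,sha15}. For $g \geq 2$, the curve $Y$ is a fiber product
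\begin{equation}\label{square}
  \vcenter{\xymatrix{Y \ar[r] \ar[d] & X \ar[d]^\phi \\ C \ar[r]_\psi & E'}}
\end{equation}
over an elliptic curve $E'$, with $\deg\phi = g-1$ and $\deg\psi = 2$. The curve $X$ has genus~$1$ and supplies the odd parts of $P$ and $I$. We build it as a twist of an isogeny $E \to E'$, so $\phi$ needs no separate construction. The curve $C$ has genus~$2$ and supplies the factors of $2$. A single $C$, viewed over three fields, covers all cases.

Several further ideas are borrowed. The use of a ramified twist to force the period of $X$ goes back to Lang and Tate~\cite{LT58}. The splitting condition on the prime in Section~\ref{sec:one}, and the shape of the twist at that prime, come from~\cite{CS10}. The form of the equation for $C$, and Case~2 of Section~\ref{sec:two}, come from~\cite{sha15}, which in turn adapts~\cite{CTP00}. Case~3 is a variant of the observation of Olson~\cite{ols70} and Clark~\cite[Proposition~6]{cla06} that reciprocity forces $P=I$ when a curve has points at all places but one. The main new step is the computation of the index in Proposition~\ref{genus1}.

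Two standard lemmas will be used repeatedly.

\begin{lemma}\label{pushpull}
  If $C_1 \to C_2$ is a morphism of degree $d \geq 1$ between curves over $K$, then $P(C_2) \mid P(C_1) \mid dP(C_2)$ and $I(C_2) \mid I(C_1) \mid dI(C_2)$.
\end{lemma}

\begin{proof}
  Pushforward and pullback preserve rationality of divisors and of classes. The first preserves degrees and the second multiplies them by $d$.
\end{proof}

\begin{lemma}\label{even}
  Let $F$ be a field with a discrete valuation, and let $u \in F$ be a unit whose residue is not a square. If $r,s \in F$ are not both zero, then $r^2-us^2$ is nonzero and has even valuation.
\end{lemma}

\begin{proof}
  Scale $(r,s)$ so that both entries are integral and one is a unit. Then $r^2-us^2$ has nonzero residue.
\end{proof}

\section{Genus 1 curves}\label{sec:one}

Let $E$ be an elliptic curve over $K$, let $G \subset E(K)$ be a finite subgroup, and let $\xi\colon \Gal(\Kb/K) \to G$ be a continuous homomorphism. The twist $E_\xi$ is a genus~$1$ curve over $K$ whose $\Kb$-points are those of $E$, with the Galois action
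\[
  \gamma * R = \gamma R + \xi(\gamma);
\]
see~\cite[\S\S X.2--X.3]{sil86}. If a $K$-isogeny $\phi\colon E \to E'$ kills $G$, then $\phi(\gamma * R) = \gamma\phi(R)$, so $\phi$ is also a $K$-morphism $E_\xi \to E'$.

The class of a divisor $D$ is determined by its degree and by the sum $Q \in E(\Kb)$ of its points. Hence this class is rational on $E_\xi$ if and only if
\begin{equation}\label{class}
  \gamma Q + (\deg D)\,\xi(\gamma) = Q \qquad \text{for all } \gamma \in \Gal(\Kb/K).
\end{equation}

\begin{proposition}\label{genus1}
  Let $\ell \mid n$, and let $E$ be an elliptic curve over a number field $K$ with $E[n] \subset E(K)$. For any subgroup $G \cong \Z/n\Z \times \Z/\ell\Z$ of $E[n]$, there is a $\xi\colon \Gal(\Kb/K) \to G$ such that $E_\xi$ has period $n$ and index $n\ell$.
\end{proposition}

\begin{proof}
  For every $\xi$, the class of $n(O)$ and the divisor $\sum_{R \in G}(R)$ are rational on $E_\xi$. So the period divides $n$ and the index divides $n\ell$. We choose $\xi$ to force the reverse divisibilities.

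  By (A) and (B), there is a prime $v \nmid n$ of good reduction which splits completely in $M = K([n]^{-1}E(K))$. Extend $v$ to $\Kb$, and denote reduction by a tilde. Reduction identifies $E[n]$ with $\widetilde{E}[n]$. Thus if $R \in \widetilde{E}(\overline{\F}_v)$ and $nR$ is the reduction of a point of $E(K)$, then $R$ is the reduction of a point of $E(M)$. Such a point $R$ is fixed by the decomposition group at $v$.

  Write $G = \langle S\rangle \oplus \langle T\rangle$, with $S$ of order $n$ and $T$ of order $\ell$. Choose $a,b \in \OK$ such that $v(a)=1$ and the residue of $b$ generates $\F_v^*$. The Weil pairing shows that $\mu_n \subset K$. So $K(a^{1/n})/K$ is cyclic of degree $n$ and totally ramified at $v$, while $K(b^{1/\ell})/K$ is cyclic of degree $\ell$ and inert at $v$. Identify their Galois groups with $\langle S\rangle$ and $\langle T\rangle$, and let $\xi$ be the sum of the two restriction maps. The inertia group at $v$ then maps onto $\langle S\rangle$, and the decomposition group maps onto $G$. Choose $\tau$ in the former and $\sigma$ in the latter with
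  \[
    \xi(\tau) = S, \qquad \xi(\sigma) = T.
  \]
  Note that $\tau$ acts trivially on $\widetilde{E}(\overline{\F}_v)$.

  \emph{The period.} Suppose the class of $D$ is rational. Reducing~\eqref{class} with $\gamma=\tau$ gives $(\deg D)S = O$. So $n \mid \deg D$, and the period is $n$.

  \emph{The index.} Let $D$ be an effective rational divisor. Its degree is $nk$ for some $k$, and so by~\eqref{class} its sum $Q$ lies in $E(K)$. Since $\tau * D = D$, the divisor $\widetilde{D}$ is invariant under translation by $S$. It is therefore a sum of $k$ cosets $R_i + \langle S\rangle$, possibly with repetitions. Put $R = R_1 + \dots + R_k$. Adding up the points of $\widetilde{D}$ gives
  \[
    nR = \widetilde{Q} - k\tbinom{n}{2}S.
  \]
  The right side is the reduction of a point of $E(K)$, so $\sigma R = R$. On the other hand, $\sigma * D = D$, so the map $A \mapsto \sigma A + T$ permutes the $k$ cosets. Adding them up in $\widetilde{E}(\overline{\F}_v)/\langle S\rangle$ gives
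  \[
    \sigma R + kT \equiv R \pmod{\langle S\rangle}.
  \]
  Hence $kT \in \langle S\rangle$, which means $\ell \mid k$. So the index is $n\ell$.
\end{proof}

\section{Genus 2 curves}\label{sec:two}

\begin{proposition}\label{genus2}
  Let $K$ be a number field with no real places, and let $E'/K$ be an elliptic curve with $E'[2] \subset E'(K)$. There is a genus $2$ curve $C/K$ with a degree $2$ map $\psi\colon C \to E'$ such that
  \begin{enumerate}
    \item over some finite extension of $K$, there is a rational point in $\psi^{-1}(O)$;
    \item over some finite extension of $K$, the period is $1$ and the index is $2$;
    \item over $K$, the period and index are both $2$.
  \end{enumerate}
\end{proposition}

Choose a model $y^2 = (x-e_1)(x-e_2)(x-e_3)$ for $E'$ with $e_i \in \OK$ and $e_1=0$. Take any prime $v \nmid 2$ and any $\pi \in \OK$ with $v(\pi)=1$. Let $\Sigma$ be the finite set of primes other than $v$ which divide $2\pi\prod_{i<j}(e_i-e_j)$. By the Chinese remainder theorem, there is an $\alpha \in \OK$ which is a nonsquare modulo $v$ and, for each $w \in \Sigma$, is close enough to $1$ to be a square in $K_w$.

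Let $C$ be the double cover of $E'$ given by $z^2 = \pi x + \alpha$. With $\alpha_i = \alpha + \pi e_i$, its equation is
\[
  y^2 = f(z) = \pi^{-3}(z^2-\alpha_1)(z^2-\alpha_2)(z^2-\alpha_3).
\]
The $\alpha_i$ are distinct, and they are nonzero because $\alpha_i \equiv \alpha \pmod{v}$. So $C$ has genus $2$.

Let $F/K_v$ be an extension of odd degree. In $F$, the valuation of $\pi$ is odd and the residue of each $\alpha_i$ is a nonsquare. By Lemma~\ref{even}, $f(z)$ has odd valuation for every $z \in F$. The leading coefficient of $f$ also has odd valuation, so $C(F) = \emptyset$. Since the index divides $2$, we conclude that
\begin{equation}\label{indextwo}
  C \text{ has index $2$ over every field between $K$ and $K_v$, inclusive.}
\end{equation}
We now prove the three assertions of the proposition.

\paragraph{Case 1: a rational point.}
The two points at infinity lie over $O$ and are rational over $K(\sqrt{\pi})$.

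\paragraph{Case 2: period $1$, index $2$.}
By Hensel's lemma, $\alpha_i/\alpha$ has a square root $t_i \in K_v$. Over $K' = K(t_1,t_2,t_3)$ the index is $2$, by~\eqref{indextwo}. Let $D_+$ be the sum of the three points $(z,y) = (t_i\sqrt{\alpha},0)$, and let $D_-$ be the sum of the three points $(-t_i\sqrt{\alpha},0)$. Each conjugate of $D_+$ over $K'$ is $D_+$ or $D_-$, and $D_- - D_+$ is the divisor of $y/\prod_i(z-t_i\sqrt{\alpha})$. So the class of $D_+$ is rational over $K'$. It has degree $3$, so the period over $K'$ is $1$.

\paragraph{Case 3: period $2$, index $2$.}
By~\eqref{indextwo}, it is enough to show that $C$ has no $K$-rational class of degree $3$. Suppose that it has one. By Riemann--Roch, the effective divisors in this class form a pencil. Its base locus is a rational divisor, of degree at most $1$ because $C_{\Kb}$ has no function of degree $1$. So the base locus is empty, by~\eqref{indextwo}. The pencil thus defines a Galois-stable subfield $\Kb(t) \subset \Kb(C)$ of index $3$. Taking Galois invariants gives a $K$-morphism $C \to Z$ of degree $3$, where $Z$ has genus $0$ and so is a conic.

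We have $Z(K_v) = \emptyset$, since the fiber over a $K_v$-point would contradict~\eqref{indextwo}. By~(C), there is a second place $w$ with $Z(K_w) = \emptyset$. It is finite because $K$ has no real places. It is not in $\Sigma$, since at those primes $C$ has the local point $(\sqrt{\alpha},0)$. In particular $w \nmid 2$. The pointless conic $Z_{K_w}$ therefore has an equation
\begin{equation}\label{conic}
  r^2 - us^2 = \varpi t^2,
\end{equation}
where $\varpi$ is a uniformizer and $u$ is a unit with nonsquare residue~\cite[\S 63]{ome63}.

Give $K_w(z)$ the Gauss valuation, which assigns to a polynomial the least valuation of its coefficients. Its residue field is $\F_w(z)$. As $w \notin \Sigma$, the element $\pi$ is a unit at $w$ and the $\alpha_i$ are distinct modulo $w$. So $f$ is a unit whose residue $\tilde{f}$ has a simple root in $\overline{\F}_w$. It follows that none of $\tilde{f}$, $\tilde{u}$, $\tilde{u}\tilde{f}$ is a square in $\F_w(z)$. Hence the valuation extends without ramification to $K_w(C) = K_w(z)(\sqrt{f})$, and $\tilde{u}$ is still a nonsquare in the residue field $\F_w(z)(\tilde{f}^{1/2})$. By Lemma~\ref{even}, equation~\eqref{conic} has no nonzero solution in $K_w(C)$. But the morphism $C \to Z$ is such a solution. This contradiction proves Proposition~\ref{genus2}.

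\section{Proof of Theorem~\ref{main}}

If $g=1$, then $P \mid I \mid P^2$, and Proposition~\ref{genus1} applies with $n=P$ and $\ell = I/P$. Suppose then that $g \geq 2$. Let $n$ and $n\ell$ be the odd parts of $P$ and $I$. Admissibility gives $\ell \mid n$ and $n\ell \mid g-1$. Since $4 \nmid I$, the pair $(P,I)$ is one of
\[
  \text{(i) } (n,n\ell), \qquad \text{(ii) } (n,2n\ell), \qquad \text{(iii) } (2n,2n\ell).
\]

Take any elliptic curve $E/\Q$, and choose subgroups $G \subset H \subset E[g-1]$ with $G \cong \Z/n\Z \times \Z/\ell\Z$ and $\#H = g-1$. Put $E' = E/H$. Let $K$ be a number field containing $\sqrt{-1}$ over which all points of $E[g-1]$ and $E'[2]$ are rational. Take $\psi\colon C \to E'$ from Proposition~\ref{genus2}. In case (i), (ii) or (iii), replace $K$ by the field in part 1, 2 or 3 of that proposition, respectively. Over this field, Proposition~\ref{genus1} gives $X = E_\xi$ with period $n$ and index $n\ell$. The isogeny $E \to E'$ kills $G$, so it gives an \'etale map $\phi\colon X \to E'$ of degree $g-1$.

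Define $Y$ by~\eqref{square}. It is finite \'etale of degree $g-1$ over $C$, hence smooth and projective. Since $\psi$ is ramified and $\phi$ is \'etale, the double cover $Y \to X$ is ramified, so $Y$ is geometrically connected. The Hurwitz formula for $Y \to C$ shows that $Y$ has genus $g$. Lemma~\ref{pushpull} for $Y \to X$ gives
\[
  P(Y) \in \{n, 2n\}, \qquad I(Y) \in \{n\ell, 2n\ell\}.
\]
Only the parities remain to be determined.

\paragraph{Case i: $P$ and $I$ odd.}
Let $c \in C(K)$ lie over $O$. Then $\sum_{R \in G}(c,R)$ is a rational divisor on $Y$ of degree $n\ell$. So $I(Y)$ is odd, and so is $P(Y)$.

\paragraph{Case ii: $P$ odd, $I$ even.}
Here $I \nmid P^2$, so by admissibility $(2g-2)/I = (g-1)/(n\ell)$ is odd. Thus $g-1$ is odd. Lemma~\ref{pushpull} for $Y \to C$ gives $P(Y) \mid g-1$ and $2 \mid I(Y)$.

\paragraph{Case iii: $P$ and $I$ even.}
Lemma~\ref{pushpull} for $Y \to C$ shows that $P(Y)$ and $I(Y)$ are both even.

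\medskip
In each case $P(Y)=P$ and $I(Y)=I$, and Theorem~\ref{main} follows. \qed

\begin{remark}\label{beyond}
  Every admissible triple with $g \geq 2$ and $I \mid g-1$ occurs, even if $4 \mid I$. Indeed, here $I \mid P^2$, so we may define $G$ and $E \to E'$ as above with $n=P$ and $\ell=I/P$. Fix an odd prime $p \nmid g-1$. The permutations $(1\,2\,\cdots\,p)$ and $(1\,2)$ generate a transitive group, and their commutator is a $3$-cycle. By the Riemann existence theorem, they define a connected cover $C \to E'$ of degree $p$ over $\overline{\Q}$, branched only over $O$, and $C$ has genus $2$. Enlarge $K$ so that this cover and a point above $O$ are rational, and then form $X$ and $Y$ as before. Since $p$ and $g-1$ are coprime, $Y$ is geometrically connected, and it has genus $g$. Lemma~\ref{pushpull} and the divisor of Case~i give $I(Y)=I$. Finally $P \mid P(Y) \mid \gcd(pP,I) = P$. We make no claim about the remaining triples, those with $4 \mid I$ and $(2g-2)/I$ odd.
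\end{remark}

\end{document}
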